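# A short proof of the Feynman–Kac formulae of electrical impedance tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piiroinen and Simon proved Feynman–Kac formulae, valid at every point of the closure of a Lipschitz domain, for the Robin and Neumann problems with a measurable anisotropic conductivity. We give a short proof of both, including the construction of the reflecting diffusion and its boundary local time. The only regularity theorem we use is the interior elliptic theorem of De Giorgi and Nash. No heat kernels, capacities, quasi-continuous versions or Fukushima decompositions are needed.

## 1. The theorem

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with surface measure $\sigma$. Let $\kappa$ be a symmetric, measurable, bounded and uniformly elliptic matrix field on $D$. Put
$$\mathcal E(u,v)=\int_D\kappa\nabla u\cdot\nabla v\,dx,\qquad u,v\in H^1(D),$$
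and let $(T_t)$ be the associated self-adjoint semigroup on $L^2(D)$.

The *reflecting diffusion* $X$ is the Markov process on $\overline D$ for which $x\mapsto\mathbb E_x\phi(X_t)$ is the continuous version of $T_t\phi$, for each $\phi\in C(\overline D)$. Its *boundary local time* $L$ is the positive continuous additive functional, defined for every starting point, with Revuz measure $\sigma$. We construct both below.

A *weak solution* of
$$\nabla\cdot(\kappa\nabla u)=0\ \text{ in }D,\qquad \kappa\nu\cdot\nabla u+gu=f\ \text{ on }\partial D$$
is a function $u\in H^1(D)$ such that
$$\mathcal E(u,v)+\int_{\partial D}guv\,d\sigma=\int_{\partial D}fv\,d\sigma\qquad\text{for all }v\in H^1(D).$$

**Theorem.** *Let $f$ and $g\ge0$ be bounded Borel functions on $\partial D$, and put $e_g(t)=\exp\big(-\int_0^tg(X_s)\,dL_s\big)$.*

**(a)** *If $\int g\,d\sigma>0$, there is a unique weak solution $u$. It belongs to $C(\overline D)$, and*
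$$u(x)=\mathbb E_x\int_0^\infty e_g(t)f(X_t)\,dL_t\qquad\text{for every }x\in\overline D.$$

**(b)** *If $g=0$ and $\int f\,d\sigma=0$, there is a unique weak solution $u$ with $\int_Du\,dx=0$. It belongs to $C(\overline D)$, and*
$$u(x)=\lim_{t\to\infty}\mathbb E_x\int_0^tf(X_s)\,dL_s\qquad\text{uniformly in }x\in\overline D.$$

With $g=z^{-1}\sum_l\mathbf 1_{E_l}$ and $f=z^{-1}\sum_lU_l\mathbf 1_{E_l}$, part (a) is the formula for the complete electrode model [PS1, Theorem 4.6]. Part (b) is the formula for the continuum model [PS1, Theorem 4.5], without the hypothesis made there that $\kappa$ is the identity near $\partial D$.

## 2. Previous proofs and what is new

Such formulae were obtained by Bass and Hsu [BH] for the Neumann Laplacian on Lipschitz domains, and by Papanicolaou [Pa] for the Robin problem with smooth data. For measurable $\kappa$ they are due to Piiroinen and Simon [PS1, PS2]. The later paper [PS2] gives both for general measurable conductivities. Continuity of $u$ on $\overline D$ was known by analytic methods [GR, Ni].

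The shortest proof I know of an everywhere valid formula for measurable $\kappa$ is by Rozkosz and Słomiński [RS, Propositions 3.2 and 3.4]. They treat $d\ge3$ and constant $g$, with an extra term $\lambda u$, $\lambda>0$, which removes the difficulty at $t=\infty$. Their argument is short because it imports two bodies of work:

- From Fukushima and Tomisaki [FT] it takes the process, the strict smoothness of $\sigma$, and the continuity of potentials of boundary measures.
- From [FOT] it takes the Revuz correspondence, quasi-continuity, and the theory of perturbed forms.

Rozkosz [Ro] treats $\lambda=0$ and general $g$ on the same foundations, for quasi-every starting point.

**What is new is the proof.** Let $Y$ be the dual of $W^{1,q}(D)$, with $q>1$ close to $1$. We show that the resolvent $G$ is bounded from $Y$ to $C(\overline D)$. The process, its long-time limit, the local time and the potential formula at every point then all follow by approximating elements of $Y$ by continuous functions. The formulae are obtained directly at every point, so the potential theory of exceptional sets drops out.

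| Task | In [PS1] | In [RS] | Here |
|---|---|---|---|
| $X$ from every point | Gaussian bound, parabolic Hölder estimate up to $\partial D$ | quoted from [FT] | density in $Y$ |
| $L$ and its potentials | kernel estimates, Revuz theory | quoted from [FT], [FOT] | density in $Y$, one second moment |
| Continuity of $u$ | series for the Feynman–Kac kernel | perturbed forms, then [FT] | one reflection |
| Limit in (a) | finiteness of the gauge | avoided by $\lambda>0$ | inequality (6) |
| Part (b) | eigenfunction expansion, smoothing of $\kappa$, $G$-convergence | not treated | the same martingale as (a) |

The individual devices have precedents. Reflection at a Lipschitz boundary is in [Tr, Ni, PS1]. Boundary terms are converted to volume terms in [Da, Ni]. The density argument for the Feller property follows an idea in [Ni]. Approximating additive functionals through their potentials is classical [BG, Chapter IV]; see [No] for recent general results. The product rule is used as in [Pa, PS1, RS].

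### Results used

We use the following special case of the De Giorgi–Nash theorem [GT, Theorem 8.24]. It is a purely interior statement. The proof in [PS1] likewise quotes its parabolic counterpart.

**Interior continuity.** *Let $Q\subset\mathbb R^d$ be a bounded domain and $p>d$. Let $a$ be a bounded, measurable, uniformly elliptic matrix field. Let the vector field $b$ and the function $c$ be bounded and measurable, and let the function $K_0$ and the vector field $K$ be in $L^p(Q)$. If $w\in H^1(Q)$ satisfies*
$$\int_Q\big(a\nabla w\cdot\nabla\zeta+b\cdot\nabla(w\zeta)+cw\zeta\big)=\int_Q\big(K_0\zeta+K\cdot\nabla\zeta\big)\qquad\text{for all }\zeta\in C_c^1(Q),\tag{1}$$
*then $w$ has a continuous version on $Q$.*

Besides basic functional analysis, we use these textbook facts:

- the Poincaré inequality and the trace inequality for $W^{1,q}(D)\to L^q(\sigma)$;
- $T_t$ preserves positivity and $T_t1=1$, because $\mathcal E(|v|,|v|)=\mathcal E(v,v)$ and $\mathcal E(1,\cdot)=0$;
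- a conservative Feller semigroup on a compact metric space is the transition semigroup of a Markov process with càdlàg paths [RY, Section III.2];
- Doob's $L^2$ inequality and the product rule for semimartingales.

## 3. The resolvent

Fix $p\in(d,\infty)$ and put $q=p/(p-1)\in(1,2)$. Let $Y=W^{1,q}(D)^*$. Its elements are the functionals
$$\ell(v)=\int_D(F_0v+F\cdot\nabla v)\,dx,\qquad F_0,F\in L^p(D).$$
We identify a function $h$ on $D$ with $v\mapsto\int_Dhv\,dx$, and write $\phi\sigma$ for $v\mapsto\int_{\partial D}\phi v\,d\sigma$. The Hölder and trace inequalities give
$$\|h+\phi\sigma\|_Y\le C\big(\|h\|_{L^p(D)}+\|\phi\|_{L^p(\sigma)}\big).\tag{2}$$

Put $\mathcal E_1(u,v)=\mathcal E(u,v)+\int_Duv\,dx$. Since $H^1(D)\subset W^{1,q}(D)$, the equation
$$\mathcal E_1(G\ell,v)=\ell(v)\qquad\text{for all }v\in H^1(D)$$
defines a bounded operator $G:Y\to H^1(D)$. On functions, it is the resolvent $\int_0^\infty e^{-t}T_t\,dt$.

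**Lemma 1.** *Let $\ell\in Y$, $c\in\mathbb R$ and $g\in L^\infty(\sigma)$. Suppose $u\in H^1(D)$ satisfies*
$$\mathcal E(u,v)+c\int_Duv\,dx+\int_{\partial D}guv\,d\sigma=\ell(v)\qquad\text{for all }v\in H^1(D).$$
*Then $u$ has a version in $C(\overline D)$. Moreover, $G:Y\to C(\overline D)$ is bounded.*

*Proof.* Continuity in $D$ is the interior theorem. Near a given boundary point, in suitable coordinates, $D$ is the region above the graph of a Lipschitz function $\gamma$. On a small cylinder $Q=B\times(-r,r)$, with $B$ a ball in $\mathbb R^{d-1}$, define the folding map
$$\Phi(y,s)=(y,\gamma(y)+|s|).$$
Its image is a neighbourhood of the given point in $\overline D$. On each half of $Q$ it is bi-Lipschitz and preserves volume. The function $w=u\circ\Phi$ is even in $s$, so it belongs to $H^1(Q)$.

Given $\zeta\in C_c^1(Q)$, test the equation with the Lipschitz function $v$ defined by
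$$v(\Phi(y,s))=\zeta(y,s)+\zeta(y,-s),\qquad v=0\text{ outside }\Phi(Q).$$
Put $J=(\Phi')^{-1}$. Change variables to the upper half of $Q$ for the first summand and to the lower half for the second. The volume integrals become the corresponding terms of (1), with
$$a=J(\kappa\circ\Phi)J^{T},\qquad K_0=F_0\circ\Phi,\qquad K=J(F\circ\Phi).$$
Since $J$ and $J^{-1}$ are bounded, $a$ is bounded and uniformly elliptic.

Put $\beta(y)=g(y,\gamma(y))\sqrt{1+|\nabla\gamma(y)|^2}$. The boundary integral equals
$$2\int_B\beta(y)\,(w\zeta)(y,0)\,dy=-\int_Q\operatorname{sgn}(s)\,\beta(y)\,\partial_s(w\zeta)\,dy\,ds.$$
This is the remaining term of (1), with the bounded field $b=(0,\dots,0,-\operatorname{sgn}(s)\beta(y))$. Hence $w$ is continuous on $Q$, and $u$ is continuous on $\Phi(Q)$.

Taking $c=1$ and $g=0$ shows that $G$ maps $Y$ into $C(\overline D)$. As $G$ is bounded into $H^1(D)$, the closed graph theorem shows that it is bounded into $C(\overline D)$. ∎

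From now on we always take continuous versions.

**Lemma 2.** *$C(\overline D)$ is dense in $Y$, and $\sigma$ is a limit in $Y$ of nonnegative continuous functions.*

*Proof.* By reflexivity, $Y^*=W^{1,q}(D)$. Let $v$ belong to this space. If $\int_Dhv=0$ for all continuous $h$, then $v=0$. If $\int_Dhv\ge0$ for all continuous $h\ge0$, then $v\ge0$, and so $\int_{\partial D}v\,d\sigma\ge0$. Both claims follow by Hahn–Banach separation. ∎

## 4. The process and its local time

Write $T_\infty\phi=|D|^{-1}\int_D\phi\,dx$.

**Lemma 3.** *For every $\phi\in C(\overline D)$, the map $t\mapsto T_t\phi$ is continuous from $[0,\infty]$ to $C(\overline D)$.*

*Proof.* Let $h\in C(\overline D)$. Only constants have zero energy, so by the spectral theorem $t\mapsto T_th$ is continuous from $[0,\infty]$ to $L^2(D)$. It is bounded in $L^\infty(D)$, hence continuous into $L^p(D)$, and hence into $Y$. Since $T_tGh=GT_th$, Lemma 1 proves the claim for $\phi=Gh$.

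The $T_t$ are contractions in $L^\infty(D)$, so the set of $\phi$ for which the claim holds is closed in $C(\overline D)$. By Lemmas 1 and 2 it contains $G(Y)$. Every Lipschitz $\phi$ lies in $G(Y)$, because $\mathcal E_1(\phi,\cdot)\in Y$. Lipschitz functions are dense in $C(\overline D)$. ∎

Thus $(T_t)$ is a conservative Feller semigroup. Let $(X,\mathbb P_x)$ be its canonical càdlàg process, with the usual augmented filtration $(\mathcal F_t)$. For $h\in C(\overline D)$,
$$Gh(x)=\mathbb E_x\int_0^\infty e^{-t}h(X_t)\,dt\qquad\text{for every }x\in\overline D,\tag{3}$$
because both sides are continuous and they agree almost everywhere.

**Lemma 4.** *There is a continuous nondecreasing additive functional $L$ such that, for all bounded Borel functions $h,\phi$ on $\overline D$ and every $x\in\overline D$,*
$$G(h+\phi\sigma)(x)=\mathbb E_x\int_0^\infty e^{-t}\big(h(X_t)\,dt+\phi(X_t)\,dL_t\big).\tag{4}$$

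*Proof.* By Lemma 2, choose continuous $h_n\ge0$ with $\|h_n-\sigma\|_Y\le4^{-n}$. Put
$$A^n_t=\int_0^te^{-s}h_n(X_s)\,ds.$$
Fix $n$, and write $k=h_{n+1}-h_n$ and $\Delta=A^{n+1}-A^n$. By Lemma 1, with constants independent of $n$,
$$\|Gk\|_\infty\le C4^{-n},\qquad G|k|\le Gh_{n+1}+Gh_n\le C.$$
By (3) and the Markov property, $\mathbb E_x[\Delta_\infty\mid\mathcal F_t]=\Delta_t+e^{-t}Gk(X_t)$. Therefore
$$\mathbb E_x\Delta_\infty^2=2\,\mathbb E_x\int_0^\infty(\Delta_\infty-\Delta_t)\,d\Delta_t=2\,\mathbb E_x\int_0^\infty e^{-2t}(k\,Gk)(X_t)\,dt\le2\|Gk\|_\infty\,G|k|(x)\le C4^{-n}.$$
Doob's inequality for the martingale $\Delta_t+e^{-t}Gk(X_t)$ now gives
$$\mathbb E_x\sup_t|A^{n+1}_t-A^n_t|\le C2^{-n}.$$

Sum over $n$. For every $x$, the processes $A^n$ converge uniformly on $[0,\infty]$, $\mathbb P_x$-almost surely, and $\sup_nA^n_\infty$ is integrable. Consequently
$$L_t:=\lim_n\int_0^th_n(X_s)\,ds=\lim_n\int_0^te^s\,dA^n_s$$
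exists locally uniformly in $t$. The event on which this happens is stable under time shifts and has probability one for every $\mathbb P_x$. On it, $L$ inherits continuity, monotonicity and additivity from its approximants. It is adapted as a limit of adapted processes.

Now let $\phi$ be Lipschitz. Almost surely, the measures $dA^n_t$ converge weakly to the atomless measure $e^{-t}dL_t$, and $t\mapsto\phi(X_t)$ is bounded with at most countably many discontinuities. So (3) and dominated convergence give
$$G(\phi h_n)(x)=\mathbb E_x\int_0^\infty\phi(X_t)\,dA^n_t\longrightarrow\mathbb E_x\int_0^\infty e^{-t}\phi(X_t)\,dL_t.$$
Multiplication by $\phi$ is bounded on $W^{1,q}(D)$, so $\phi h_n\to\phi\sigma$ in $Y$. By Lemma 1, the left side tends to $G(\phi\sigma)(x)$.

Together with (3), this proves (4) for Lipschitz $h$ and $\phi$. Both sides of (4) are continuous under bounded pointwise convergence of $h$ and $\phi$: the left by (2) and Lemma 1, the right by dominated convergence. The monotone class theorem completes the proof. ∎

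Taking $h=0$ and $\phi=\mathbf 1_D$ in (4) shows that $dL$ is carried by the times when $X\in\partial D$. Taking $h=0$ and $\phi=1$ gives $\mathbb E_xL_t\le e^tG\sigma(x)<\infty$. Section 6 checks that $X$ and $L$ are the objects named in [PS1].

## 5. Proof of the theorem

**Lemma 5.** *Let $f$ and $g\ge0$ be bounded Borel functions on $\partial D$, and let $h$ be a constant. Suppose $u\in H^1(D)$ satisfies*
$$\mathcal E(u,v)+\int_{\partial D}guv\,d\sigma=\int_Dhv\,dx+\int_{\partial D}fv\,d\sigma\qquad\text{for all }v\in H^1(D).$$
*Then $u\in C(\overline D)$, and for every $x\in\overline D$ and $t\ge0$,*
$$u(x)=\mathbb E_x\big[e_g(t)u(X_t)\big]+\mathbb E_x\int_0^te_g(s)\big(h\,ds+f(X_s)\,dL_s\big).\tag{5}$$

*Proof.* By Lemma 1, $u\in C(\overline D)$. The equation says that $u=G\big(u+h+(f-gu)\sigma\big)$. Put
$$dV_t=(u(X_t)+h)\,dt+(f-gu)(X_t)\,dL_t.$$
By (4) and the Markov property,
$$M_t:=e^{-t}u(X_t)+\int_0^te^{-s}\,dV_s=\mathbb E_x\Big[\int_0^\infty e^{-s}\,dV_s\,\Big|\,\mathcal F_t\Big]$$
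is a martingale.

The process $Z_t=e^te_g(t)$ is continuous and of finite variation, with $dZ_t=Z_t(dt-g(X_t)\,dL_t)$. Apply the product rule to $Z_t\cdot e^{-t}u(X_t)$:
$$\begin{aligned}d\big(e_g(t)u(X_t)\big)&=Z_t\,dM_t-e_g(t)\,dV_t+e_g(t)u(X_t)\big(dt-g(X_t)\,dL_t\big)\\&=Z_t\,dM_t-e_g(t)\big(h\,dt+f(X_t)\,dL_t\big).\end{aligned}$$
So $e_g(t)u(X_t)+\int_0^te_g(s)(h\,ds+f(X_s)\,dL_s)$ is a local martingale. On $[0,t]$ it is bounded by the integrable variable $C(1+t+L_t)$, so it is a martingale. Taking expectations gives (5). ∎

**Proof of (b).** By Poincaré's inequality and the Lax–Milgram theorem, there is a unique $u$ of mean zero that satisfies the weak equation for all $v$ of mean zero. The equation also holds for constant $v$, since $\int f\,d\sigma=0$. Lemma 5 with $g=0$ and $h=0$ gives $u\in C(\overline D)$ and
$$u(x)-\mathbb E_x\int_0^tf(X_s)\,dL_s=T_tu(x).$$
By Lemma 3, the right side tends uniformly to $T_\infty u=0$. ∎

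**Proof of (a).** Let $\bar v$ be the mean of $v\in H^1(D)$. The Poincaré and trace inequalities give
$$\|v-\bar v\|_{H^1}^2\le C\mathcal E(v,v),\qquad \bar v^{\,2}\int g\,d\sigma\le2\int gv^2\,d\sigma+C\mathcal E(v,v).$$
So $\mathcal E(v,v)+\int gv^2\,d\sigma$ is coercive, and the equation of Lemma 5 has a unique solution for all $h$ and $f$. Let $u$ be the solution with data $(h,f)=(0,f)$, and $\rho$ the solution with data $(1,0)$. Both belong to $C(\overline D)$.

Since $e_g$ is nonincreasing and at most $1$, formula (5) for $\rho$ gives
$$t\,\mathbb E_xe_g(t)\le\mathbb E_x\int_0^te_g(s)\,ds=\rho(x)-\mathbb E_x\big[e_g(t)\rho(X_t)\big]\le2\|\rho\|_\infty.\tag{6}$$
Formula (5) for $u$ then gives
$$\Big|u(x)-\mathbb E_x\int_0^te_g(s)f(X_s)\,dL_s\Big|\le\frac{2\|\rho\|_\infty\|u\|_\infty}{t}.$$
If $f\ge0$, let $t\to\infty$ and use monotone convergence. For general $f$, apply this to $f^+$ and $f^-$ and subtract. This also shows that the integral in (a) converges absolutely. ∎

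## 6. Agreement with the usual definitions

The process in [PS1] has the Feller transition function of Lemma 3, so it has the same law as $X$ from every starting point. Its local time is specified there by its Revuz measure. We check that our $L$ has Revuz measure $\sigma$. For completeness we also prove that $X$ has continuous paths, although this was not used above.

Write $\mathbb E_m=\int_D\mathbb E_x[\,\cdot\,]\,dx$. Lebesgue measure is invariant, because $T_t$ is symmetric and $T_t1=1$.

**The Revuz measure.** Let $\phi\ge0$ be bounded and Borel. By invariance, $t\mapsto\mathbb E_m\int_0^t\phi(X_s)\,dL_s$ is additive and nondecreasing, hence linear. By (4), its slope is
$$\mathbb E_m\int_0^\infty e^{-t}\phi(X_t)\,dL_t=\int_DG(\phi\sigma)\,dx=\mathcal E_1(G(\phi\sigma),1)=\int_{\partial D}\phi\,d\sigma.$$
This is the statement that the Revuz measure of $L$ is $\sigma$.

**Continuity of paths.** Let $\phi,\psi\ge0$ be Lipschitz with disjoint supports, and put $S_n=\sum_{j=0}^{n-1}\phi(X_{j/n})\psi(X_{(j+1)/n})$. Then
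$$\mathbb E_mS_n=n\int_D\phi\,(T_{1/n}\psi-\psi)\,dx\longrightarrow-\mathcal E(\phi,\psi)=0.$$
Also $\liminf_nS_n\ge\phi(X_{s-})\psi(X_s)$ for every $s\in(0,1]$. Apply Fatou's lemma to a countable family of pairs $(\phi,\psi)$ that separates points, and use invariance. It follows that $X$ is $\mathbb P_x$-almost surely continuous for all $x$ outside a Lebesgue null Borel set $\mathcal N$.

For arbitrary $x$, formula (4) with $h=\mathbf 1_{\mathcal N}$ and $\phi=0$ gives $\mathbb P_x(X_t\in\mathcal N)=0$ for almost every $t$. The Markov property at a sequence of such times decreasing to $0$, together with right continuity at $0$, gives continuity of paths under every $\mathbb P_x$.
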